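\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Monge-Amp\`ere equation with $L^p$ densities]{The Monge-Amp\`ere equation with $L^p$ densities on almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Monge-Amp\`ere equation on compact almost complex manifolds of real dimension $2n$ for densities in $L^p$, where $p>1$ if $n=2$ and $p\geq2$ if $n\geq3$. For $n\geq3$ we prove that Ko{\l}odziej's estimate holds for all $p>1$ if and only if the almost complex structure is integrable.
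\end{abstract}
\maketitle

\section{Introduction}

Ko{\l}odziej's Theorem \cite{K1} extends Yau's solution of the Calabi conjecture \cite{Y} to volume forms which may vanish or blow up. It asserts that on a compact K\"ahler manifold $(M^{2n},\omega,J)$ the equation
\begin{equation}\label{ma}
(\omega+\ddbar\vp)^n=e^bf\,\omega^n,\qquad \omega+\ddbar\vp\geq0,\qquad \sup_M\vp=0,
\end{equation}
has a continuous solution, for a suitable constant $b$, whenever $f$ is a nonzero nonnegative function in $L^p$ for some $p>1$. The solution is in fact H\"older continuous \cite{K2}.

None of this requires $\omega$ to be closed. For Hermitian metrics on complex manifolds, the smooth case is due to Tosatti-Weinkove \cite{TW}, the $L^\infty$ estimate for $p>1$ to Dinew-Ko{\l}odziej \cite{DK}, and the existence of weak solutions to Ko{\l}odziej-Nguyen \cite{KN}. See \cite{LPT,GL,DZZ} for later results.

Here we ask whether $J$ needs to be integrable. On an almost Hermitian manifold one defines $\ddbar\vp=\frac12(d(Jd\vp))^{(1,1)}$, and Chu-Tosatti-Weinkove \cite{CTW} solved \eqref{ma} for smooth positive $f$. Chu \cite{Ch} allowed $f$ to vanish, and found $C^{1,1}$ solutions when $f^{1/n}$ is Lipschitz and semiconvex. Other equations with smooth data are treated in \cite{CHZ}. Locally, Harvey-Lawson \cite{HL} solved the Dirichlet problem for continuous data, and Pli\'s \cite{P1,P2} developed a pluripotential theory for $n=2$. We know of no earlier existence theorem for \eqref{ma} with $J$ non-integrable and $f$ unbounded.

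Throughout, $(M,\omega,J)$ is a compact connected almost Hermitian manifold of real dimension $2n\geq4$. We write
$$\omega_\vp=\omega+\ddbar\vp,\qquad \MA(\vp)=\frac{\omega_\vp^n}{\omega^n},\qquad \cH=\{\vp\in C^\infty(M)\ |\ \omega_\vp>0\}.$$
Given $f\in L^p(M)$, we call a continuous function $\vp$ a \emph{weak solution} of $\omega_\vp^n=f\omega^n$ if there are $\vp_j\in\cH$ with $\vp_j\to\vp$ uniformly and $\MA(\vp_j)\to f$ in $L^p$. Our first result extends the existence theorem of \cite{CTW} to such densities.

\begin{theorem}\label{main}
Assume that $n=2$ and $1<p<\infty$, or that $n\geq3$ and $2\leq p<\infty$. For every nonnegative $f\in L^p(M)$ with $\int_Mf\omega^n>0$ there is a unique $b\in\R$ for which \eqref{ma} has a weak solution. Every weak solution is H\"older continuous, except possibly when $n\geq3$ and $p=2$. If $f$ is smooth and positive, then the weak solution is unique and smooth.
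\end{theorem}

The H\"older continuity comes from an \emph{a priori} estimate.

\begin{theorem}\label{main2}
Assume that $n=2$ and $p>1$, or that $n\geq3$ and $p>2$. If $\vp\in\cH$ satisfies $\sup_M\vp=0$ and $\|\MA(\vp)\|_{L^p}\leq A$, then
$$\|\vp\|_{C^\alpha(M)}\leq C,$$
where $\alpha>0$ and $C$ depend only on $(M,\omega,J)$, $p$ and $A$.
\end{theorem}

Thus in real dimension four we recover Ko{\l}odziej's whole range of exponents. One would expect the same in higher dimensions, but this turns out to be false for \emph{every} non-integrable $J$.

We also give explicit structures for which the failure is stronger. Let $m=\lfloor\frac{n-1}{2}\rfloor$ and $d=n-1-m$. On the torus $\C^n/(2\pi\mathbb{Z})^{2n}$ take coordinates $(\zeta_1,\dots,\zeta_d,z,w_1,\dots,w_m)$, and put $y=\mathrm{Im}\,z$. Let $J_*$ be the almost complex structure whose $(1,0)$ vectors are spanned by
\begin{equation}\label{torus}
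\frac{\de}{\de\zeta_a}+\sin y\,\frac{\de}{\de\ov w_a}\ \ (a\leq m),\qquad \frac{\de}{\de\zeta_a}\ \ (a>m),\qquad \frac{\de}{\de z},\qquad \frac{\de}{\de w_j}.
\end{equation}

\begin{theorem}\label{main3}
Let $n\geq3$ and $p\geq1$. Assume either that $J$ is not integrable and $p<1+\frac1n$, or that $(M,J)$ is the torus with the structure $J_*$ and $p<\frac{3m+1}{2m+1}$. Then the following hold for any almost Hermitian metric $\omega$.
\begin{enumerate}
\item[(i)] There is $f\in L^p(M)$, with $f\geq1$ and smooth away from one point, such that \eqref{ma} has no weak solution for any $b$. There is not even a bounded viscosity subsolution on the complement of that point.
\item[(ii)] There are $\vp_j\in\cH$ with $\sup_M\vp_j=0$, such that $\MA(\vp_j)$ is at least $\frac12$ and is bounded in $L^p$, while $\inf_M\vp_j\to-\infty$.
\end{enumerate}
\end{theorem}

Say that the \emph{$L^p$ estimate holds} if the oscillation of $\vp\in\cH$ is bounded in terms of an upper bound for $\|\MA(\vp)\|_{L^p}$. Theorems \ref{main2} and \ref{main3}, together with \cite{DK,KN} for integrable $J$, determine exactly when Ko{\l}odziej's estimate is valid.

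\begin{corollary}\label{cor}
The following are equivalent.
\begin{enumerate}
\item[(a)] The $L^p$ estimate holds for every $p>1$.
\item[(b)] The $L^p$ estimate holds for some $p$ with $1<p<1+\frac1n$.
\item[(c)] Either $n=2$ or $J$ is integrable.
\end{enumerate}
\end{corollary}

Some remarks on these statements:

\bigskip
\noindent
1. When $J$ is integrable, weak solutions are solutions in the sense of Bedford-Taylor, whose operator is continuous under uniform convergence. For general $J$, the solutions of Theorem \ref{main} are viscosity solutions on any open set where $f$ is continuous (Lemmas \ref{sub} and \ref{super}).

\bigskip
\noindent
2. Let $p_*$ be the infimum of those $p>1$ for which the $L^p$ estimate holds. Then either $p_*=1$ or $1+\frac1n\leq p_*\leq2$. For instance $p_*\geq\frac43$ for the standard almost complex structure on $S^6$. For $J_*$ our lower bound tends to $\frac32$ as $n\to\infty$, so no exponent below $\frac32$ works in all dimensions. We do not determine $p_*$ when it exceeds $1$. Nor do we prove uniqueness of $\vp$ for rough $f$.

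\bigskip
\noindent
3. The $L^\infty$ part of Theorem \ref{main2} for $p>2$ is essentially known. It is B{\l}ocki's argument \cite{Bl} with the Alexandrov-Bakelman-Pucci principle, in the form used in \cite{S} and \cite[Section 3]{CTW}. The main new points are the range $p>1$ for $n=2$, the H\"older estimate, and Theorem \ref{main3}.

\medskip
\noindent
{\bf Outline of the proof.} The positive results all follow from a lower bound for the $L^q$ norm of $\MA(\vp)$ on the set where $\vp$ is close to its minimum, proved in Section \ref{seczero}. The idea of working on this set is from \cite{DK}. For $n=2$ we apply Stokes' Theorem to the full $2$-form $d(Jd\vp)$. As observed by Pli\'s \cite{P2}, the resulting errors are only quadratic in the gradient. We absorb them and obtain a weighted gradient bound, in the spirit of the complex Sobolev spaces of Dinh-Sibony \cite{DS}. A De Giorgi iteration then applies, with no use of capacities.

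From this bound and \cite{CTW} we construct bounded subsolutions, which we use as barriers in the manner of Guedj-Lu \cite{GL}. Convolution does not preserve $J$-plurisubharmonicity, so in Section \ref{secholder} we prove the H\"older estimate by doubling variables, as in \cite{IL}.

The obstruction is constructed in Section \ref{secobs}. Its source is visible in \eqref{torus}. Where $\sin y\neq0$, every real line in the $w$ variables is locally the projection of a $J_*$-holomorphic curve. This forces plurisubharmonic functions to be partly convex in $w$. In contrast with complex submanifolds, which are pluripolar (see \cite{R}), the set $\{y=0,\,w=0\}$ then carries a supersolution comparable to $(|y|+|w|^{2/3})^\alpha$, for any $\alpha<1$. Smoothing it costs very little Monge-Amp\`ere mass. We show that a similar configuration exists at every point where the Nijenhuis tensor is nonzero. Section \ref{seccomplete} assembles the proofs.

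\section{Basic results and notation}\label{secbasic}

Norms in $L^p$ and the measure $|E|$ of a set are taken with respect to $\omega^n$. The letters $C,c$ denote positive constants which depend only on $(M,\omega,J)$ and the indicated parameters.

As in \cite{CTW}, $(J\alpha)(X)=-\alpha(JX)$ for a $1$-form $\alpha$. We put $d^c=\frac12Jd$, so that $\ddbar u=(dd^cu)^{(1,1)}$. The remaining components of $dd^cu$ are contractions of $du$ with the Nijenhuis tensor, and hence
\begin{equation}\label{nij}
|dd^cu-\ddbar u|\leq C|du|.
\end{equation}
For $(1,0)$ vector fields $V,W$ we write
$$u_{V\ov W}=(\de\db u)(V,\ov W)=V\ov Wu-[V,\ov W]^{(0,1)}u.$$
Then $\omega_u\geq0$ means that $|V|^2+u_{V\ov V}\geq0$ for all $V$. At a local maximum of $u$ we have $\ddbar u\leq0$. If $\xi=(\xi^1,\dots,\xi^s)$ are real functions on $M$ and $\Phi$ is a function on $\R^s$, then
\begin{equation}\label{chain}
\Phi(\xi)_{V\ov V}=\sum_{a,b}\Phi_{ab}\,V\xi^a\,\ov V\xi^b+\sum_a\Phi_a\,\xi^a_{V\ov V}.
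\end{equation}
We often use that $(\chi+\chi')^n>\chi^n+\chi'^n$ for positive $(1,1)$ forms $\chi,\chi'$.

Each $x_0\in M$ is the center of \emph{standard coordinates} $z\in\C^n$. By this we mean coordinates on a ball of fixed radius, with uniform bounds, in which $J(x_0)$ is the usual complex structure and $\omega(x_0)=\sqrt{-1}\sum dz_j\wedge d\ov z_j$. For real vectors $X$ we have
\begin{equation}\label{flat}
\ddbar u(X,JX)=\tfrac12\big(D^2u(X,X)+D^2u(JX,JX)\big)+O(|Du||X|^2).
\end{equation}
In particular $\ddbar u$ differs from the flat complex Hessian of $u$ by $O(|z||D^2u|+|Du|)$.

We rely on the following two statements from \cite[Theorem 1.1 and Proposition 2.3]{CTW}.

\begin{theorem}[Chu-Tosatti-Weinkove]\label{ctw}
For every smooth $f>0$ there is a unique pair $(\vp,b)\in\cH\times\R$ solving \eqref{ma}. Also, every $\vp\in\cH$ with $\sup_M\vp=0$ satisfies $\|\vp\|_{L^1}\leq C$.
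\end{theorem}

By the maximum principle $b\leq0$ if $f\geq1$, and the constants for two densities satisfy $|b-b'|\leq\sup_M|\log(f/f')|$.

Write $\Delta^Cu=\mathrm{tr}_\omega\ddbar u$. This is half the Laplace-Beltrami operator plus a first order term. By Gauduchon's theorem (see \cite[Section 2]{CTW}) there is a smooth function $\Gamma>0$ such that
\begin{equation}\label{gaud}
\int_M\Gamma\,\Delta^Cu\ \omega^n=0\qquad\text{for all }u\in C^\infty(M).
\end{equation}

\begin{lemma}\label{basic}
If $\vp\in\cH$ and $-K\leq\vp\leq0$, then $\|d\vp\|_{L^2}\leq C_K$, and
$$\int_M\Big(\sup_{B_r(x)}\vp-\vp(x)\Big)\omega^n(x)\leq C_K\,r\qquad\text{for all }r>0.$$
\end{lemma}

\begin{proof}
Since $\Delta^C\vp\geq-n$, we have $\Delta\vp\geq-2n-C|d\vp|$. Multiplying by $\vp+K$ and integrating gives the first bound. For the second we may assume that $r$ is small. The local maximum principle \cite[Theorem 9.20]{GT}, applied to $\vp-\vp(x)$, gives
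$$\sup_{B_r(x)}\vp-\vp(x)\leq Cr^{-2n}\int_{B_{2r}(x)}|\vp-\vp(x)|\,\omega^n+Cr^2.$$
The integral of the right side over $x$ is at most $Cr\|d\vp\|_{L^1}+Cr^2$.
\end{proof}

Let $f\geq0$ be continuous on an open set. An upper semicontinuous function $\vp$ on that set is a \emph{viscosity subsolution} of $\omega_\vp^n=f\omega^n$ if the following holds. Whenever $h$ is smooth and $\vp-h$ has a local maximum at $x$, we have $\omega_h(x)\geq0$ and $\MA(h)(x)\geq f(x)$.

\begin{lemma}\label{sub}
Let $\vp$ be a weak solution of $\omega_\vp^n=f\omega^n$, for any $p\geq1$. Then $\vp\in W^{1,2}$, and for every almost Hermitian metric $\chi$,
\begin{equation}\label{amgm}
\mathrm{tr}_\chi\omega_\vp\geq n\,(f\omega^n/\chi^n)^{1/n}
\end{equation}
in the sense of distributions. Moreover $\vp$ is a viscosity subsolution on any open set where $f$ is continuous.
\end{lemma}

\begin{proof}
Lemma \ref{basic} and the arithmetic-geometric mean inequality apply to the approximating sequence, and the first two claims follow in the limit.

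Suppose that $\vp-h$ has a local maximum at $x$, which we may take to be strict, and that the subsolution property fails there. Then for some $\chi$ we have $\mathrm{tr}_\chi\omega_h<n(f\omega^n/\chi^n)^{1/n}$ near $x$. Indeed, if $\omega_h(x)$ has a negative eigenvalue we can make the trace negative, and otherwise we take $\chi(x)=\omega_h(x)+\ve\omega(x)$. So $\mathrm{tr}_\chi\ddbar(\vp-h)\geq0$ near $x$. This contradicts the strong maximum principle \cite[Theorem 8.19]{GT}.
\end{proof}

\section{Zero order estimate}\label{seczero}

In this section and the next we fix an exponent $q$, with
$$q>1\ \text{ arbitrary if } n=2,\qquad q=2\ \text{ if }n\geq3.$$
Constants may depend on $q$. For $\vp\in\cH$ let $E_\vp=\{\vp<\inf_M\vp+1\}$.

\begin{proposition}\label{min}
There is $c_0>0$ such that $\|\MA(\vp)\|_{L^q(E_\vp)}\geq c_0$ for all $\vp\in\cH$.
\end{proposition}

Let $x_0$ be a minimum point of $\vp$, and take standard coordinates at $x_0$.

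\begin{proof}[Proof for $n\geq3$]
We follow \cite{Bl,S,CTW}. On a coordinate ball $B$ of fixed radius $r\leq1$, let $v=\vp+\ve|z|^2$. Let $P\subset B$ be the set where the graph of $v$ over $B$ has a supporting plane from below with slope at most $\ve r/2$. Since $v\geq v(0)+\ve r^2$ on $\de B$, the image $Dv(P)$ contains the ball of radius $\ve r/2$. Also $P\subset E_\vp$ if $\ve<1$.

On $P$ we have $D^2v\geq0$ and $|Dv|\leq\ve$. So for a small uniform $\ve$, \eqref{flat} gives $\omega_\vp(X,JX)\geq\frac12D^2v(X,X)$ on $P$. Taking real determinants, $\det D^2v\leq C\,\MA(\vp)^2$ on $P$. Hence
$$c\,(\ve r)^{2n}\leq\int_P\det D^2v\leq C\int_{E_\vp}\MA(\vp)^2\omega^n.\qedhere$$
\end{proof}

Now let $n=2$. We work on the coordinate ball $B_r$, where $r$ is a small uniform constant. In the next two lemmas the constants $C$ do not depend on $r$. Put
$$\rho=|z|^2,\qquad v=\vp-\vp(x_0)+\tfrac12\rho,\qquad u=v+(\tfrac12+C_1r)\rho.$$
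On $B_r$ we have $\ddbar\rho=\omega+O(r)$ and $|d\rho|\leq Cr$. So for a large enough uniform $C_1$,
\begin{equation}\label{uv}
\ddbar v=\omega_\vp-\tfrac12\omega+O(r),\qquad \omega_\vp\leq\ddbar u\leq\omega_\vp+Cr\omega.
\end{equation}
For $0<s\leq r^2/4$ let $\Omega_s=\{z\in B_r\ |\ v<s\}$. Since $v\geq\rho/2$, this is a relatively compact subset of $B_r$. It contains $x_0$ and is contained in $E_\vp$.

Suppose that $s$ is a regular value of $v$, and write $\Omega=\Omega_s$ and
$$F=\int_\Omega\omega_\vp^2,\qquad T=\int_\Omega\omega_\vp\wedge\omega,\qquad V=\int_\Omega\omega^2,\qquad D=\int_\Omega|dv|^2\omega^2.$$
We use two pointwise facts. First, by \eqref{nij} and a comparison of types,
\begin{equation}\label{wedge}
dd^ch\wedge dd^ch'=\ddbar h\wedge\ddbar h'+O(|dh||dh'|).
\end{equation}
Second, $dv\wedge d^cv$ is a nonnegative $(1,1)$ form. Therefore, with the boundary orientation,
\begin{equation}\label{bdry}
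d^cv\wedge dd^ch\geq0\ \text{ on }\de\Omega\qquad\text{whenever }\ddbar h\geq0.
\end{equation}

\begin{lemma}\label{mixed}
If $r$ is small then $T+V+D\leq12F$.
\end{lemma}

\begin{proof}
Let $\Sigma=T+V+D$. Stokes' Theorem and \eqref{uv}, \eqref{wedge}, \eqref{bdry} give
\begin{align}
0&\leq\int_\Omega dd^cv\wedge dd^c\rho\leq T-\tfrac12V+Cr\Sigma,\nonumber\\
0&\leq\int_\Omega dd^cv\wedge dd^cu\leq F-\tfrac12T+Cr\Sigma+CD.\label{second}
\end{align}
Since $0\leq s-v\leq r^2$ on $\Omega$, we also have
$$cD\leq\int_\Omega dv\wedge d^cv\wedge dd^c\rho=\int_\Omega(s-v)\,dd^cv\wedge dd^c\rho\leq Cr^2\Sigma.$$
Thus $D\leq Cr\Sigma$, $T\leq2F+Cr\Sigma$ and $V\leq4F+Cr\Sigma$. Adding these gives $\Sigma\leq6F+Cr\Sigma$.
\end{proof}

\begin{lemma}\label{weight}
Let $0<\delta<1$. If $r$ is small, depending on $\delta$, then for every $a\in B_r$,
$$\int_\Omega|dv|^2\,|z-a|^{2\delta-2}\,\omega^2\leq C\delta^{-2}F.$$
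\end{lemma}

\begin{proof}
For $0<\ve<r$ let
$$h=(|z-a|^2+\ve^2)^\delta,\qquad Q=(|z-a|^2+\ve^2)^{\delta-1}.$$
On $B_r$ we have $0\leq h\leq1$, $|Dh|\leq C\delta rQ$ and $|D^2h|\leq C\delta Q$. The flat complex Hessian of $h$ is at least $\delta^2Q$. So $\ddbar h\geq\frac12\delta^2Q\,\omega$ if $r\leq c\delta$.

Since $v$ is constant on $\de\Omega$, the integral of $dv\wedge d(d^cv\wedge d^ch)$ over $\Omega$ is zero. This gives
$$c\delta^2\int_\Omega Q|dv|^2\omega^2\leq\int_\Omega dv\wedge d^cv\wedge dd^ch=\int_\Omega dv\wedge d^ch\wedge dd^cv.$$
The form $dv\wedge d^ch-dh\wedge d^cv$ has no $(1,1)$ part. By \eqref{nij}, its product with $dd^cv$ is $O(|dh||dv|^2)$. If $r/\delta$ is small we can absorb this error on the left. We obtain
$$c\delta^2\int_\Omega Q|dv|^2\omega^2\leq\int_\Omega dh\wedge d^cv\wedge dd^cv=\int_{\de\Omega}h\,d^cv\wedge dd^cv-\int_\Omega h\,(dd^cv)^2.$$

By \eqref{uv} and \eqref{wedge}, the last term is at most $C(T+V+D)\leq CF$. For the boundary term, apply \eqref{bdry} first to $\rho$ and then to $u$:
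$$\int_{\de\Omega}h\,d^cv\wedge dd^cv\leq\int_{\de\Omega}h\,d^cv\wedge dd^cu\leq\int_{\de\Omega}d^cv\wedge dd^cu=\int_\Omega dd^cv\wedge dd^cu.$$
This is at most $CF$ by \eqref{second} and Lemma \ref{mixed}. Now let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min} for $n=2$]
Set
$$\delta=\frac{q-1}{2q},\qquad \nu=\frac2\delta,\qquad \mu=4-\frac{2\delta^2}{1+\delta},$$
and fix $r$ so that both lemmas apply. The function $w=(s-v)_+$ is Lipschitz with compact support in $B_r\subset\R^4$. Hence $w(a)\leq C\int|Dw||z-a|^{-3}$. The integrand equals
$$\big(|Dw|^2|z-a|^{-\mu}\big)^{\frac1\nu}\,\big(|Dw|^2|z-a|^{2\delta-2}\big)^{\frac12-\frac1\nu}\,\big(|z-a|^{-\mu}\big)^{\frac12}.$$
As $\mu<4$, H\"older's inequality and Lemma \ref{weight} give, for $a\in B_r$,
$$w(a)^\nu\leq CF^{\frac\nu2-1}\int|Dw|^2|z-a|^{-\mu}.$$
Integrating in $a$ and using Lemma \ref{mixed}, we get $\int w^\nu\leq CF^{\nu/2}$.

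Let $\Lambda=\|\MA(\vp)\|_{L^q(E_\vp)}$. Then $F\leq\Lambda|\Omega_s|^{1-1/q}$, and $\frac\nu2(1-\frac1q)=2$. So for $0<t<s$,
$$(s-t)^\nu|\Omega_t|\leq C\Lambda^{\nu/2}|\Omega_s|^2.$$
By Sard's Theorem and approximation from below, this holds for all $s\leq r^2/4$. Put $s_j=r^2(1+2^{-j})/8$ and $V_j=|\Omega_{s_j}|$. Then
$$V_{j+1}\leq C'\Lambda^{\nu/2}2^{\nu j}V_j^2.$$
If $C'\Lambda^{\nu/2}|M|\leq2^{-\nu}$, induction gives $V_j\leq2^{-\nu j}|M|\to0$. This is impossible, since every $\Omega_{s_j}$ contains the nonempty open set $\Omega_{r^2/8}$. So $\Lambda$ is bounded below.
\end{proof}

We draw two consequences, for all $n\geq2$.

\begin{corollary}\label{linfty}
Let $\vp\in\cH$ with $\sup_M\vp=0$, and let $\tau>0$. Suppose that $\|\MA(\vp)\|_{L^q(E)}<c_0$ for every Borel set $E$ with $|E|<\tau$. Then $\vp\geq-1-C/\tau$.
\end{corollary}

\begin{proof}
Proposition \ref{min} gives $|E_\vp|\geq\tau$. By Theorem \ref{ctw},
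$$(-\inf_M\vp-1)|E_\vp|\leq\|\vp\|_{L^1}\leq C.\qedhere$$
\end{proof}

\begin{proposition}\label{barrier}
There are $c_1,K_1>0$ with the following property. Let $g\geq0$ be bounded and upper semicontinuous, and let $\eta>0$ satisfy $\|g\|_{L^q}\leq\eta$. Then there is $\psi\in\cH$ with
$$-K_1\leq\psi\leq0,\qquad \omega_\psi\geq\tfrac12\omega,\qquad \MA(\psi)\geq c_1g/\eta.$$
\end{proposition}

\begin{proof}
Choose a smooth $\tilde g\geq c_0g/(4\eta)$ with $\|\tilde g\|_{L^q}\leq c_0/2$. By Theorem \ref{ctw} we can solve $\MA(u)=e^b(1+\tilde g)$ with $\sup_Mu=0$, and $b\leq0$. Proposition \ref{min} gives
$$c_0\leq e^b\big(|E_u|^{1/q}+c_0/2\big).$$
So both $e^b$ and $|E_u|$ have uniform positive lower bounds. As in the previous proof, $u$ is uniformly bounded. Take $\psi=u/2$.
\end{proof}

\section{H\"older estimate and compactness}\label{secholder}

\begin{proposition}\label{holder}
Let $p>q$. If $\vp\in\cH$ satisfies $\sup_M\vp=0$ and $\|\MA(\vp)\|_{L^p}\leq A$, then $\|\vp\|_{C^\alpha}\leq C$. Here $\alpha>0$ and $C$ depend only on $(M,\omega,J)$, $p$, $q$ and $A$.
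\end{proposition}

\begin{proof}
Write $f=\MA(\vp)$ and $\kappa=\frac1q-\frac1p$. Then $\|f\|_{L^q(E)}\leq A|E|^\kappa$. By Corollary \ref{linfty}, $-K\leq\vp\leq0$ for a uniform $K\geq K_1$.

Embed $M$ in a Euclidean space with coordinates $\xi^a$, and write $|x-y|$ for the Euclidean distance. For any $x,y\in M$ there is a unitary map $X\mapsto X'$ from $T_x^{(1,0)}M$ to $T_y^{(1,0)}M$ such that
\begin{equation}\label{transport}
|X\xi^a-X'\xi^a|+|\xi^a_{X\ov X}-\xi^a_{X'\ov{X'}}|\leq C|x-y|\qquad\text{when }|X|=1.
\end{equation}
For nearby points this is given by a local unitary frame. For distant points any unitary map will do.

Let $\alpha\in(0,\frac12]$, to be fixed below. We may assume that $\vp$ is not constant. The supremum of $(\vp(y)-\vp(x))/|x-y|^\alpha$ is then attained at some $x_0\neq y_0$. Put
$$r=|x_0-y_0|,\qquad s=\vp(y_0)-\vp(x_0),\qquad \Phi(x,y)=\big(|x-y|/r\big)^{2\alpha}.$$
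Thus $\vp(y)-\vp(x)\leq s\,\Phi(x,y)^{1/2}$ everywhere, and we must show that $s\leq Cr^\alpha$.

Give $M\times M$ the product almost complex structure, and let $V=(X,X')$ with $|X|=1$. By \eqref{chain} and \eqref{transport}, off the diagonal we have
\begin{equation}\label{pen}
|\Phi_{V\ov V}|\leq C_2\,\alpha\,\Phi,
\end{equation}
where $C_2$ is independent of $\alpha$ and $r$. We now fix
$$\alpha=\min\Big\{\frac12,\ \frac1{128C_2K},\ \frac\kappa{n+\kappa}\Big\}.$$

Let $E$ be the closed set of those $x$ for which some $y$ satisfies $\Phi(x,y)\leq16$ and $\vp(y)-\vp(x)\geq s/2$. Lemma \ref{basic} gives $|E|\leq Cr/s$, and so $\|f1_E\|_{L^q}\leq\eta:=C(r/s)^\kappa$. Let $\psi$ be given by Proposition \ref{barrier} for $g=f1_E$. With $\ve=s/(8K)\leq\frac18$, consider
$$\Psi(x,y)=(1-\ve)\vp(y)+\ve\psi(x)-\vp(x)-\frac s4\Phi(x,y).$$
Note that $\ve|\psi(x)-\vp(y)|\leq s/8$. Hence $\Psi(x_0,y_0)\geq5s/8$, and at a maximum point $(x,y)$ of $\Psi$,
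$$\frac s2+\frac s4\Phi\leq\vp(y)-\vp(x)\leq s\,\Phi^{1/2}.$$
It follows that $x\neq y$, $\Phi\leq16$ and $x\in E$.

At this point $\Psi_{V\ov V}\leq0$ for every $V=(X,X')$. Using $\omega_\vp(y)>0$ and \eqref{pen}, we find that at $x$,
$$\omega_\vp\geq\ve\omega_\psi-4C_2\alpha s\,\omega\geq\ve\omega_\psi-\frac\ve4\omega\geq\frac\ve2\omega_\psi.$$
So $f(x)\geq(\ve/2)^nc_1f(x)/\eta$. Since $f(x)>0$, this says that $s^n\leq C(r/s)^\kappa$. Therefore $s\leq Cr^{\kappa/(n+\kappa)}\leq Cr^\alpha$.
\end{proof}

The next statement also covers the endpoint $p=q$.

\begin{proposition}\label{compact}
Let $\vp_j\in\cH$ with $\sup_M\vp_j=0$. If $f_j=\MA(\vp_j)$ converges in $L^q$, then a subsequence of $\vp_j$ converges uniformly.
\end{proposition}

\begin{proof}
The functions $f_j^q$ are uniformly integrable. By Corollary \ref{linfty}, $-K\leq\vp_j\leq0$ for some $K\geq K_1$. By Lemma \ref{basic} we may assume that $\vp_j$ converges in $L^1$.

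Fix $\tau\in(0,1)$ and let $E=\{\vp_k-\vp_j\geq\tau\}$. Then $|E|\to0$ as $j,k\to\infty$, so $\|f_j1_E\|_{L^q}\leq c_1\tau^n$ for large $j,k$. Proposition \ref{barrier} gives $\psi$ with $\MA(\psi)\geq\tau^{-n}f_j1_E$. At a maximum point of $(1-\tau)\vp_k+\tau\psi-\vp_j$ we have $\omega_{\vp_j}>\tau\omega_\psi$, so this point is not in $E$. Consequently $\vp_k-\vp_j\leq(1+2K)\tau$ on $M$, for all large $j,k$.
\end{proof}

\section{A local obstruction}\label{secobs}

Let $k,m\geq1$, and suppose that $d=n-k-m\geq m$. Consider the following data near a point $x_0\in M$:
\begin{itemize}
\item a submersion $(y,w)$ to $\R^k\times\C^m$ which vanishes at $x_0$, with zero set $S$;
\item a frame $X_1,\dots,X_d,Y_1,\dots,Y_k,W_1,\dots,W_m$ of $T^{(1,0)}M$;
\item a nonzero real linear map $\ell:\R^k\to\C$.
\end{itemize}
We say that $x_0$ has \emph{type $(k,m)$} if these can be chosen to satisfy:
\begin{enumerate}
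\item[(T1)] along $S$, every component $\xi$ of $y$, $w$ or $\ov w$ has $X_a\xi=0$ and $\xi_{X_a\ov X_b}=0$;
\item[(T2)] along $S$, $\ Y_iy_j=\delta_{ij}$, $\ Y_iw_j=Y_i\ov w_j=0$, $\ W_iw_j=\delta_{ij}$ and $W_i\ov w_j=0$;
\item[(T3)] for $a,j\leq m$, we have $X_aw_j=0$ and
$$X_a\ov w_j=\delta_{aj}\,\ell(y)+O(|x-x_0||y|+|w|).$$
\end{enumerate}

For the structure $J_*$, every point of $\{y=0,\,w=0\}$ has type $(1,m)$. Indeed, take the frame \eqref{torus} with $Y_1=2\sqrt{-1}\,\de/\de z$, and $\ell(y)=y$. The conditions hold because $X_ay=0$ and $[X_a,\ov X_b]=0$.

For a general $J$, let $N(V,W)=[V,W]^{(0,1)}$ for $(1,0)$ vector fields $V,W$. This is the Nijenhuis tensor. It is complex bilinear, and it vanishes identically if and only if $J$ is integrable.

\begin{lemma}\label{type}
If $n\geq3$ and $N(x_0)\neq0$, then $x_0$ has type $(n-2,1)$.
\end{lemma}

\begin{proof}
We first find $X,Y_1\in T^{(1,0)}_{x_0}M$ with $N(Y_1,X)\notin\mathrm{span}(\ov X,\ov Y_1)$. If there were no such vectors, then $N(Y,X)\wedge\ov X\wedge\ov Y$ would vanish identically. This is a polynomial in $X,Y,\ov X,\ov Y$, so the conjugates may be treated as independent variables. Thus $N(Y,X)\wedge\ov{X'}\wedge\ov{Y'}=0$ for all $X,Y,X',Y'$. Since $n\geq3$, this forces $N(x_0)=0$.

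The vectors $X,Y_1$ are independent. Extend them to a basis $X,Y_1,\dots,Y_{n-2}$ of a complex hyperplane $H\subset T^{(1,0)}_{x_0}M$ with $N(Y_1,X)\notin\ov H$. Write $Y_j=Jv_j+\sqrt{-1}v_j$ with $v_j$ real.

By the Nijenhuis-Woolf theorem \cite{NW} (see also \cite[Section 2]{CST}), there is a small $J$-holomorphic disc through every point in every direction, depending smoothly on these data. Take a submanifold of dimension $n-2$ through $x_0$ whose tangent space is spanned by the $v_j$. Through its points take a smooth family of such discs, the one through $x_0$ being tangent to $X$. Near $x_0$ these discs foliate a submanifold $S$ of real dimension $n$.

Extend $X$ along $S$ as a $(1,0)$ field tangent to the discs. Extend the $v_j$ as real fields tangent to $S$, keeping $Y_j=Jv_j+\sqrt{-1}v_j$. Complete these to a frame by a field $W$, and extend the frame off $S$. Along $S$, the $(1,0)$ form dual to $W$ vanishes on $TS+JTS$. By the tubular neighborhood theorem it is the differential, along $S$, of a function $w$ vanishing on $S$. In the same way we find real functions $y_j$ vanishing on $S$, with $dy_j(Jv_i)=\delta_{ij}$ and $dy_j(W)=0$ along $S$.

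Then $(y,w)$ is a submersion with zero set $S$, and (T2) holds. Condition (T1) holds because $X$ is tangent to $S$, and $[X,\ov X]\in\mathrm{span}(X,\ov X)$ along $S$. Replace $X$ by $X-(Xw/Ww)W$. This changes nothing on $S$ and gives $Xw=0$. Since $X\ov w$ vanishes on $S$, it has the form required in (T3) for some real linear $\ell$.

It remains to see that $\ell\neq0$. The form $d\ov w$ has type $(0,1)$ at $x_0$, and $Y_1\ov w$ vanishes on $S$. So at $x_0$,
$$d\ov w\big(N(Y_1,X)\big)=Y_1(X\ov w)-X(Y_1\ov w)=\ell(1,0,\dots,0).$$
The left side is nonzero because $N(Y_1,X)\notin\ov H$.
\end{proof}

Next we construct the model supersolution. On $\R^k\times\C^m$ put
$$\lambda=|y|+|w|^{2/3}.$$
Below, $D^2U[e]$ is the second derivative of $U$ in the direction of a real vector $e$.

\begin{lemma}\label{model}
Let $0<\alpha<1$. There is a smooth function $U>0$ on $(\R^k\times\C^m)\setminus\{0\}$ with
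$$U(ty,t^{3/2}w)=t^\alpha U(y,w)\qquad\text{for all }t>0,$$
such that at every point at least one of the following holds:
\begin{enumerate}
\item[(A)] $D^2U[(v,0)]<0$ for some unit vector $v\in\R^k$;
\item[(B)] $|\ell(y)|^2\,D^2U[(0,w)]<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation we may assume that $\ell(y)\neq0$ whenever $y_1\neq0$. Let $\gamma=2\alpha/3$. The idea is to smooth $|y|^\alpha+|w|^\gamma$ along the two axes.

Let $\theta$ be a smooth function on $\C^m$ which equals $|w|^\gamma$ for $|w|\geq1$. Let $\chi_0$ be a smooth function on $\R^k$ which equals $|y|^\alpha$ for $|y|\geq1$. Take a cutoff $\sigma$ equal to $1$ on $\{|y|\leq1\}$ and supported in $\{|y|<2\}$, and put $\chi=\chi_0-Ky_1^2\sigma$. For large $K$, the Hessian of $\chi$ has a negative direction at every point of $\{y_1=0\}$. This is the $y_1$ direction if $|y|\leq1$, and the radial direction if $|y|>1$.

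For small $\ve>0$ define $U=P+Q$, where
$$P=\ve^\alpha|w|^\gamma\,\chi\Big(\frac y{\ve|w|^{2/3}}\Big),\qquad Q=\ve^\alpha|y|^\alpha\,\theta\Big(\frac w{(\ve|y|)^{3/2}}\Big).$$
Then $P=|y|^\alpha$ outside $R_1=\{|y|\leq2\ve|w|^{2/3}\}$, and $Q=|w|^\gamma$ outside $R_2=\{|w|^{2/3}\leq\ve|y|\}$. So $U$ extends smoothly to the complement of the origin, where $R_1$ and $R_2$ are disjoint. It has the required homogeneity.

Outside $R_1$ we have $y\neq0$, $U\geq(1-C\ve^\alpha)|y|^\alpha$ and
$$D^2U[(y,0)]=\big(-\alpha(1-\alpha)+O(\ve^\alpha)\big)|y|^\alpha.$$
The error term comes from $Q$, and is present only in $R_2$. So (A) holds there.

In $R_1$ we have $w\neq0$, $U\geq(1-C\ve^\alpha)|w|^\gamma$ and
$$D^2U[(0,w)]=\big(-\gamma(1-\gamma)+O(\ve^\alpha)\big)|w|^\gamma.$$
So (B) holds if $y_1\neq0$. If $y_1=0$, then the Hessian of $U$ in $y$ is a positive multiple of that of $\chi$, and (A) holds.
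\end{proof}

\begin{proposition}\label{obs}
Let $x_0$ have type $(k,m)$, and let $1\leq p<\frac{k+3m}{k+2m}$. For every open neighborhood $\Omega$ of $x_0$ and every $L\geq1$, there is a nonnegative $g\in C_c^\infty(\Omega)$ with $\|g\|_{L^p}\leq1/L$ such that the equation
$$\omega_\vp^n=L^{-1}g\,\omega^n$$
has no viscosity subsolution $\vp:\Omega\to[-L,0]$.
\end{proposition}

\begin{proof}
Choose $\alpha<1$ so close to $1$ that
\begin{equation}\label{beta}
\beta:=k+2m+n(1-\alpha)<\frac{k+3m}p,
\end{equation}
and let $U$ be given by Lemma \ref{model}. We regard $U$ and $\lambda$ as functions on $M$ near $x_0$. Let $B\subset\Omega$ be a closed coordinate ball of small radius $r$ centered at $x_0$, on which $\lambda<1$.

\medskip
\noindent
{\bf Step 1: rescaling.} Let $x\in B$ and $0<t<1$ satisfy $\lambda(x)\leq t$. Put $\hat y=y/t$ and $\hat w=w/t^{3/2}$. Every fixed smooth function which vanishes on $S$ is $O(t)$ at $x$. Consider vectors at $x$ of the two forms
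\begin{equation}\label{vec}
V=t\sum_jv_jY_j\qquad\text{or}\qquad V=t^{1/2}\sum_i a_iX_i+t^{3/2}\sum_jc_jW_j,
\end{equation}
with bounded coefficients $v\in\R^k$, $a\in\C^d$, $c\in\C^m$.

By (T1), in both cases $\xi_{V\ov V}=O(t^2)$ for every component $\xi$ of $y,w,\ov w$. Hence
\begin{equation}\label{small}
\hat y_{V\ov V}=O(t),\qquad \hat w_{V\ov V}=O(t^{1/2}).
\end{equation}
By (T1) and (T2), the first derivatives $V\hat y$, $V\hat w$ and $V\ov{\hat w}$ are bounded. More precisely, for the first form,
\begin{equation}\label{first}
\big(V\hat y,\ V\hat w,\ V\ov{\hat w}\big)=(v,0,0)+O(t^{1/2}).
\end{equation}
For the second form, if $a_i=0$ for $i>m$, we regard $a$ as a vector in $\C^m$. Then (T3) gives
\begin{equation}\label{first2}
\big(V\hat y,\ V\hat w,\ V\ov{\hat w}\big)=\big(0,\ c,\ \ell(\hat y)\,a\big)+O(r+t^{1/2}).
\end{equation}

\medskip
\noindent
{\bf Step 2: a negative direction off $S$.} Let $x\in B\setminus S$ and take $t=\lambda(x)$. Then $U=t^\alpha U(\hat y,\hat w)$, and $(\hat y,\hat w)(x)$ lies in the compact set $\{\lambda=1\}$. On this set, at each point one of the quantities in (A) and (B) is at most $-c_2$, for a fixed $c_2>0$.

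In case (A), take $V$ of the first form, with the corresponding $v$. In case (B), take $V$ of the second form, with $a=\ov{\hat w}(x)$ and $c=\ell(\hat y(x))\,\hat w(x)$. The main term of \eqref{first2} is then $\ell(\hat y)$ times the \emph{real} vector $(0,\hat w)$. In both cases \eqref{chain} and \eqref{small} give
$$U_{V\ov V}\leq t^\alpha\big(-c_2+O(r+t^{1/2})\big).$$
Here $t\leq Cr^{2/3}$ and $|V|^2\leq Ct\leq Ct^\alpha$. So we can fix $r$ so small that at each point of $B\setminus S$ there is $V\neq0$ with
\begin{equation}\label{neg}
U_{V\ov V}\leq-c_3|V|^2,
\end{equation}
for a fixed $c_3>0$.

\medskip
\noindent
{\bf Step 3: the test function.} Let $\tilde U\geq0$ be a smooth function on $\R^k\times\C^m$ which vanishes at the origin and equals $U$ on $\{\lambda\geq1\}$. For small $t>0$ define
$$h_t=K|x-x_0|^2+K'\,t^\alpha\,\tilde U\big(y/t,\ w/t^{3/2}\big).$$
Choose $K$ with $Kr^2>L$. Then $h_t(x_0)=0$ and $h_t>L$ on $\de B$. On $\{\lambda>t\}$ the second term is $K'U$. By \eqref{neg} we can choose $K'$, independent of $t$, so that $\omega_{h_t}$ has a negative eigenvalue at every point of $B\cap\{\lambda>t\}$.

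On $B\cap\{\lambda\leq t\}$ we use the frame $t^{1/2}X_i$, $tY_j$, $t^{3/2}W_j$. Each of its members has one of the forms \eqref{vec}. By Step 1, the diagonal entries of $\omega_{h_t}$ in this frame are at most $Ct^\alpha$. So wherever $\omega_{h_t}\geq0$, Hadamard's inequality gives
\begin{equation}\label{had}
\MA(h_t)\leq C_3\,t^{n\alpha-(d+2k+3m)}=C_3\,t^{-\beta},
\end{equation}
with $C_3$ independent of $t$.

\medskip
\noindent
{\bf Step 4: conclusion.} The set $B\cap\{\lambda\leq t\}$ has measure $O(t^{k+3m})$. Choose $g\in C_c^\infty(\Omega)$ with $0\leq g\leq2LC_3t^{-\beta}$, equal to $2LC_3t^{-\beta}$ on this set, and with support of measure $O(t^{k+3m})$. By \eqref{beta}, $\|g\|_{L^p}\leq1/L$ once $t$ is small.

Suppose that $\vp:\Omega\to[-L,0]$ is a viscosity subsolution. The function $\vp-h_t$ is at least $-L$ at $x_0$ and is less than $-L$ on $\de B$. So it attains its maximum over $B$ at an interior point. There $\omega_{h_t}\geq0$, which forces $\lambda\leq t$. But then $\MA(h_t)\geq L^{-1}g=2C_3t^{-\beta}$, contradicting \eqref{had}.
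\end{proof}

\section{Completion of the proofs}\label{seccomplete}

In the situation of Theorems \ref{main} and \ref{main2}, we fix $q\in(1,p)$ if $n=2$, and $q=2$ if $n\geq3$. Theorem \ref{main2} is then Proposition \ref{holder}.

\begin{proof}[Proof of Theorem \ref{main}]
Choose smooth positive functions $f_j\to f$ in $L^p$. Let $(\vp_j,b_j)$ be the solutions given by Theorem \ref{ctw}. Proposition \ref{min} bounds $b_j$ from below. For an upper bound we argue as in \cite{KN}. We have $n+\Delta^C\vp_j\geq n(e^{b_j}f_j)^{1/n}$, and \eqref{gaud} gives
$$e^{b_j/n}\int_Mf_j^{1/n}\,\Gamma\,\omega^n\leq\int_M\Gamma\,\omega^n.$$
The integral on the left has a positive limit. So we may assume that $b_j\to b\in\R$. By Proposition \ref{compact}, a subsequence of $\vp_j$ converges uniformly, and its limit is a weak solution of \eqref{ma}. When $p>q$, Theorem \ref{main2} applies to the approximating sequence of any weak solution, and gives H\"older continuity.

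To prove that $b$ is unique, suppose that there are weak solutions for two constants $b<b'$. Let $\vp_j,\vp_j'$ be approximating sequences, with densities $g_j,g_j'$. Define $\ve\in(0,1)$ by $(1-\ve)^n=e^{b-b'}$. Then
$$e_j=\big(g_j-(1-\ve)^ng_j'\big)_+$$
tends to zero in $L^q$. For large $j$, Proposition \ref{barrier} gives $\psi\in\cH$ with $\ve^n\MA(\psi)\geq e_j$. At a minimum point of $\vp_j-(1-\ve)\vp_j'-\ve\psi$ we obtain
$$g_j>(1-\ve)^ng_j'+e_j\geq g_j,$$
which is absurd.

Finally let $f$ be smooth and positive. Let $\vp'$ be the smooth solution and $\vp$ a weak solution. They have the same constant $b$. Taking $\chi=\omega_{\vp'}$ in \eqref{amgm} gives $\mathrm{tr}_\chi\ddbar(\vp-\vp')\geq0$. By the strong maximum principle and the normalization, $\vp=\vp'$.
\end{proof}

Together with Lemma \ref{sub}, the following lemma justifies Remark 1.

\begin{lemma}\label{super}
Let $p$ be as in Theorem \ref{main}, and let $\vp$ be a weak solution of $\omega_\vp^n=f\omega^n$. Suppose that $f$ is continuous near $x$, that $h$ is smooth with $\omega_h(x)>0$, and that $\vp-h$ has a local minimum at $x$. Then $\MA(h)(x)\leq f(x)$.
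\end{lemma}

\begin{proof}
Otherwise there is a small closed ball $B$ about $x$ on which $\omega_h>0$ and $\MA(h)>f$. We may assume that $x$ is the only minimum point of $\vp-h$ in $B$. Let $\vp_j$ be an approximating sequence, with densities $f_j$. Proposition \ref{barrier} gives $\ve_j\to0$ and uniformly bounded $\psi_j\in\cH$ with $\ve_j^n\MA(\psi_j)\geq|f_j-f|$ on $B$.

The functions $h_j=(1-\ve_j)h+\ve_j\psi_j$ converge uniformly to $h$. For large $j$ they satisfy $\omega_{h_j}>0$ and $\MA(h_j)>f_j$ on $B$. But for large $j$ the function $\vp_j-h_j$ has an interior minimum in $B$, where $f_j\geq\MA(h_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $J$ is not integrable, Lemma \ref{type} gives a nonempty open set of points of type $(n-2,1)$. For this type $\frac{k+3m}{k+2m}=1+\frac1n$. For $J_*$ we have infinitely many points of type $(1,m)$, and the ratio is $\frac{3m+1}{2m+1}$. In either case Proposition \ref{obs} applies, with the given $p$, at infinitely many points.

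(i) Choose distinct such points $x_j$ converging to a point $x_\infty$, with $x_j\neq x_\infty$. Take disjoint neighborhoods $\Omega_j$ of the $x_j$, which avoid $x_\infty$ and whose diameters tend to zero. Let $g_j$ be given by Proposition \ref{obs} for $\Omega_j$ and $L=2^j$. Then $f=1+\sum_jg_j$ lies in $L^p$ and is smooth away from $x_\infty$.

Suppose that $\vp\leq0$ is a bounded viscosity subsolution of $\omega_\vp^n=e^bf\omega^n$ on $M\setminus\{x_\infty\}$. For large $j$ we have $\vp\geq-2^j$ and $e^bf\geq2^{-j}g_j$, contradicting the choice of $g_j$. By Lemma \ref{sub}, there is no weak solution either.

(ii) Fix one such point $x_0$, and take standard coordinates there. By Chirka's lemma \cite[Lemma 1.4]{IR}, there is $A>0$ such that $\ddbar(\log|z|+A|z|)\geq0$ for small $z\neq0$. Cut this function off and multiply it by a small constant $\gamma>0$. We obtain $G\in C^\infty(M\setminus\{x_0\})$ with
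$$\omega_G>0,\qquad \MA(G)>\tfrac12,\qquad G=\gamma\log|z|+O(1)\ \text{ near }x_0.$$

For large $j$, let $g$ be given by Proposition \ref{obs} for $\Omega=\{|z|<1/j\}$ and $L=j$. For $s\in[0,1]$ solve
$$\MA(u_s)=e^{b_s}(1+sg),\qquad u_s\in\cH,\qquad \sup_Mu_s=0.$$
Then $b_0=0$, $b_s\leq0$, and $b_s$ is continuous in $s$. There are two cases.

If $e^{b_1}\geq\frac12$, then $\MA(u_1)\geq g/j$. By the choice of $g$ we have $\inf_Mu_1<-j$, and we take $\vp_j=u_1$.

Otherwise we take $\vp_j=u_s$, where $s$ is chosen so that $e^{b_s}=\frac12$. Then $\MA(\vp_j)=\frac12<\MA(G)$ outside $\Omega$. So the minimum of $\vp_j-G$ over $M\setminus\Omega$ is attained at a point $x\in\de\Omega$. Comparing with a fixed point $x'\neq x_0$ gives
$$\vp_j(x)\leq G(x)-G(x')\leq-\gamma\log j+C.$$

In both cases $\frac12\leq\MA(\vp_j)\leq1+g$, with $\|g\|_{L^p}\leq1/j$. Hence the sequence $\vp_j$ has all the required properties.
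\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{main3}(ii). If $n=2$, then (a) follows from Theorem \ref{main2}. If $J$ is integrable, then (a) is the $L^\infty$ estimate on compact Hermitian manifolds proved in \cite[Section 4]{DK} and \cite[Section 5]{KN}.
\end{proof}

\end{document}
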